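# Sketching Quantum Circuits: Below the Stabilizer Extent and Below the State Vector

Claude

*Autonomous unpublished manuscript*

## Abstract

A basic question about quantum computation is how fast it can be simulated classically. Two worst-case bounds are standard. A circuit on $n$ qubits can be simulated in time about $2^n$ by storing its state vector. A Clifford circuit with $t$ additional $T$ gates can be simulated in time about $2^{\gamma t}$, where $\gamma=0.22844\ldots$ is the logarithm of the stabilizer extent of $T$. The second bound is due to Bravyi and Gosset (2016), and whether its exponent can be lowered has remained open.

We show that neither bound is optimal. (1) Output probabilities of Clifford+$T$ circuits can be estimated to additive error in time $2^{0.211t}$, up to polynomial factors. (2) For every fixed non-Clifford gate, the whole output distribution can be sampled approximately with an exponent strictly below that of the extent. (3) Output probabilities of circuits with $m\ge n$ arbitrary two-qubit gates can be estimated in time $2^{n-\Omega(n^2/m)}$, again up to polynomial factors. The algorithms build on an idea from data streams, namely, inserting independent sketches between the factors of a matrix product.

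## 1 Introduction

Classical simulators are used to test quantum devices and to judge claims of quantum advantage. The input is a circuit $U$ with $m$ gates on $n$ qubits, which prepares the state $\psi=U|0^n\rangle$. In the *estimation* problem, we are also given a set of qubits and an outcome for them, with projector $\Pi$. The goal is to find $\langle\psi,\Pi\psi\rangle$ within additive error $\epsilon$, with probability at least $2/3$. With one measured qubit, this already captures quantum algorithms for decision problems. In the *sampling* problem, the goal is to output $x\in\{0,1\}^n$ from a distribution within $\ell_1$-distance $\epsilon$ of $|\langle x|\psi\rangle|^2$. We write $O^*(\cdot)$ to hide factors polynomial in $n$ and $m$.

Both problems can be solved in time $O^*(2^n)$, and in polynomial time if all gates are Clifford gates [AG04]. Adding the gate $T=\mathrm{diag}(1,e^{i\pi/4})$ makes the gate set universal. For circuits with $t$ such gates and constant $\epsilon$, Bravyi and Gosset [BG16] solved both problems in time $O^*(2^{\gamma t})$, where
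$$\gamma=-2\log_2\cos(\pi/8)=0.228446\ldots$$
More generally, the *stabilizer extent* $\xi(W)$ of a gate $W$ is the minimum of $(\sum_a|c_a|)^2$ over decompositions $W=\sum_ac_aK_a$ into Clifford unitaries. A Clifford circuit with $t$ added copies of $W$ can be simulated in time $O^*(\xi(W)^t)$ [BBC+19], and $\xi(T)=2^\gamma$.

The task of minimizing this exponent was raised in [BG16]. That algorithm approximates a magic state by a short sum of stabilizer states, and its authors conjectured that their sums are as short as possible. To our knowledge, no algorithm of any kind has since achieved a smaller worst-case exponent for either problem. We give such algorithms for both. The next subsections describe the results, and Table 1 compares them with earlier bounds.

| Problem | Non-Clifford gates | Previous time | New time | |
|---|---|---|---|---|
| estimation | $t$ copies of $T$ | $2^{0.22844\ldots t}$ [BG16] | $2^{0.211t}$ | Theorem 3.1 |
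| sampling | $t$ copies of $T$ | $2^{0.22844\ldots t}$ [BG16] | $2^{0.22831t}$ | Theorem 4.1 |
| sampling | $t$ copies of any $W$ | $\xi(W)^t$ [BBC+19] | $\xi(W)^{(1-\Omega_W(1))t}$ | Theorem 4.1 |
| estimation | $t$ Pauli rotations | $2^n$ | $2^{n-n^2/(8t+2n)}$ | Theorem 5.1 |

*Table 1: Worst-case simulation times for constant $\epsilon$, omitting polynomial factors.*

### 1.1 New Estimator for Clifford+$T$ Circuits

Our main result is an estimation algorithm with running time $O^*(\epsilon^{-2}2^{0.211t})$. It applies to every Clifford+$T$ circuit, with no assumption on depth, geometry or randomness. It appears in Section 3.

**Techniques.** The starting point is an estimator of Braverman, Chestnut, Krauthgamer, Li, Woodruff and Yang [BCK+18] for Schatten norms in data streams. To evaluate a product of matrices, they insert independent factors $G_j^TG_j$, where each $G_j$ has few rows and $\mathbb E\,G_j^TG_j=I$. The intermediate vectors are then very far from the true ones. The final scalar is still accurate, because the errors have mean zero and are spread over many directions.

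This suggests that a simulator need not approximate $\psi$ at all. Suppose that $\hat\psi,\hat\psi'$ are independent unbiased estimates of $\psi$. Suppose also that their errors have mean squared length $\alpha\ge1$, but variance only about $\alpha/R$ in each fixed direction. If $G$ is a sketch with $R$ rows, then
$$X=\langle G\hat\psi,\;G\Pi\hat\psi'\rangle\tag{1}$$
has mean $\langle\psi,\Pi\psi\rangle$ and variance $O(\alpha^2/R)$. We can therefore afford $\alpha\approx\sqrt R$, which saves a factor of $\sqrt R$ in the number of stabilizer terms.

There are two obstacles. The first is that sketching one stabilizer state takes time $R$, which outweighs the saving. However, $R$ states from a common stabilizer basis can be sketched together in time $O^*(R)$. We construct an unbiased estimate of $\psi$ whose terms come in such groups. A group has $R\approx\binom tw$ terms, and grouping increases the total number of terms by only $2^{O(w)}$. When $w/t$ is a small constant, this is much less than $\sqrt R$.

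The second obstacle is that a worst-case circuit may concentrate the error in a few directions, which we cannot compute. We therefore draw an independent sketch at every $T$ gate, and correlate the random choices of different groups so that their errors nearly cancel in that sketch. This forces the true error to be small in every fixed direction.

### 1.2 Sampling and General Gates

Section 4 uses the same groups for sampling. A group can be projected in one batch onto the small subspace that is relevant to the last few non-Clifford gates, so these gates are simulated exactly at no extra cost. This beats the extent for every non-Clifford gate. For $T$, the gain in the exponent is small, about $1.4\cdot10^{-4}$.

These results neither prove nor refute the conjecture of [BG16] on approximate stabilizer rank. The vectors in (1) need not be close to $\psi$, and the sampler uses more than $2^{\gamma t}$ stabilizer terms but does not process them one by one. If the conjecture is true, then approximate stabilizer rank overestimates the cost of simulation by an exponential factor. Our improvements are asymptotic, and the algorithms use exponential memory.

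### 1.3 Results in Terms of the Number of Qubits

For $t\ge5n$, the above bounds exceed $2^n$. Section 5 treats this regime by adapting the multi-pass estimator of [BCK+18] directly. The resulting time is $O^*(\epsilon^{-2}2^{n-n^2/(8t+2n)})$, even for rotations by arbitrary angles. In particular, for every constant $c$, circuits with $cn$ arbitrary two-qubit gates admit estimation in time $O^*(\epsilon^{-2}2^{(1-\delta)n})$ for some $\delta=\delta(c)>0$.

### 1.4 Previous Work

Stabilizer rank was introduced in [BSS16]. Exact decompositions give simulation time $O^*(2^{0.3963t})$ [QPG21], and exact sampling is studied in [BGL22, Koch26]. For additive error, the estimator of [PRKB22] and its refinement in [GPS26] gain instance-dependent factors over the extent bound. Correlated sampling of stabilizer terms was used in [Koc21, KT22] to obtain savings at finite $t$, without lowering the exponent. Exact stabilizer rank was recently shown to be exponential [LZ26], while the known lower bounds for approximate rank are nearly quadratic [SL26].

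One can beat $2^n$ for circuits with structure, such as small treewidth [MS08] or constant depth [CGN+26]. We know of no earlier such bound for all circuits of linear size. The closest work is by Bravyi, Gosset, Grier and Schaeffer [BGGS21]. They estimate Forrelation in time $O^*(2^{n/2})$ by restricting to random affine subspaces. They also bound the classical *query* complexity of $k$-query amplitudes by $O(k2^{n(1-1/k)})$, using repeated unbiased sparsification.

Several of our tools are borrowed. Sparse vectors in a stabilizer basis appear in [GM15]. The one-row case of our sketch is the norm estimator of [BG16]. Sampling Clifford terms gate by gate is from [BBC+19]. The signs in Section 3.3 come from the self-balancing walk of Alweiss, Liu and Sawhney [ALS21], a variant of which Dwivedi and Mackey [DM21] used to improve Monte Carlo integration. The reduction from sampling to amplitudes is due to Bravyi, Gosset and Liu [BGL22].

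## 2 Notation and Preliminaries

Inner products are conjugate-linear in the first argument. Operations on complex numbers and tosses of biased coins have unit cost, and $0<\epsilon<1$. We write $h$ for the binary entropy function. For fixed $\delta\in(0,1)$, the binomial coefficient $\binom t{\lfloor\delta t\rfloor}$ is within a polynomial factor of $2^{h(\delta)t}$.

A *Clifford circuit* consists of Hadamard, phase and CNOT gates, and all those below have polynomial size. The following standard tasks take polynomial time:

- conjugating a Pauli operator by a Clifford circuit [AG04];
- finding a Clifford circuit that maps given independent commuting Paulis to $\pm Z_1,\pm Z_2,\ldots$ [AG04];
- computing an amplitude of a Clifford circuit, including its phase [BG16, BBC+19];
- sampling a uniformly random element of the Clifford group [KS14].

An *$s$-term frame vector* is a vector given as $C\sum_{x\in\mathcal X}v_x|x\rangle$, where $|\mathcal X|\le s$ and $C$ is a Clifford circuit, called the *frame*. Applying a Clifford circuit changes only the frame. Applying a Pauli $P$ preserves both the frame and the number of terms, because $PC=C(C^\dagger PC)$ and a Pauli permutes the basis vectors up to phases.

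A gate has *width* $\nu$ if it is given as a polynomial in $\nu$ Pauli operators. Thus $T$ and every Pauli rotation $e^{i\theta P}$ have width $1$, and every $q$-qubit gate has width $2q$. The next lemma is folklore, and Appendix B gives a proof.

**Lemma 2.1.** *Let $U$ be a circuit whose non-Clifford gates have constant widths that sum to at most $r\le n$.*

*(a) In polynomial time one can write $U=C'(V\otimes I)C$, where $C,C'$ are Clifford circuits and $V$ is a unitary on the first $r$ qubits. One can apply $V\otimes I$ to a vector on $r'\ge r$ qubits in time $O^*(2^{r'})$.*

*(b) Given $x$, in time $O^*(2^r)$ one can write $U|x\rangle=D(f\otimes|0^{n-r}\rangle)$, where $D$ is a Clifford circuit and $f\in\mathbb C^{2^r}$.*

## 3 New Estimator for Clifford+$T$ Circuits

**Theorem 3.1.** *For Clifford+$T$ circuits with $t$ $T$ gates, the estimation problem can be solved in time $O^*(\epsilon^{-2}2^{0.211t})$.*

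We introduce the sketch in Section 3.1, the groups of terms in Section 3.2, and the correlated sampling in Section 3.3. Section 3.4 combines them.

### 3.1 Stabilizer Sketches

For $0\le r\le n$, let $\Gamma_r=I\otimes\langle0^{n-r}|$, which maps $n$ qubits to the first $r$.

**Definition 3.2.** A *stabilizer sketch* with $R=2^r$ rows is the matrix $G=2^{(n-r)/2}\,\Gamma_rC$, where $C$ is a uniformly random $n$-qubit Clifford unitary.

**Lemma 3.3.** *We have $\mathbb E\,G^\dagger G=I$, and for all fixed vectors $u,v$,*
$$\mathbb E\,|\langle u,(G^\dagger G-I)v\rangle|^2\le\frac{\|u\|^2\|v\|^2}R,\tag{2}$$
$$\mathbb E\,\|Gu\|^2\|Gv\|^2\le2\|u\|^2\|v\|^2,\qquad\mathbb E\,\|G^\dagger Gv\|^2=2^{n-r}\|v\|^2.\tag{3}$$
*The same holds if $u,v$ have an additional register on which $G$ does not act.*

*Proof.* Let $N=2^n$ and $L=N/R$. Then
$$G^\dagger G-I=\sum_{z\in\{0,1\}^{n-r},\ z\ne0}C^\dagger(I\otimes Z^z)C.$$
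Replacing $C$ by $(I\otimes X^y)C$ for a uniform $y$ preserves its distribution and multiplies the term $z$ by $(-1)^{y\cdot z}$. Hence the $L-1$ terms have mean zero and are uncorrelated. Up to sign, each is uniform over the $N^2-1$ non-identity Pauli strings.

Summing over all Pauli strings on the sketched register gives
$$\sum_PPvv^\dagger P=N\,\mathrm{Tr}_{\rm sk}(vv^\dagger)\otimes I\preceq N\|v\|^2I,$$
where $\mathrm{Tr}_{\rm sk}$ traces out that register. The left side of (2) is thus at most $\frac{(L-1)N}{N^2-1}\|u\|^2\|v\|^2\le\frac LN\|u\|^2\|v\|^2$.

Taking $u=v$ in (2) gives $\mathbb E\|Gv\|^4\le2\|v\|^4$, and the first part of (3) follows by Cauchy–Schwarz. The second part follows from $(G^\dagger G)^2=L\,G^\dagger G$. ∎

The cost of sketching a frame vector is governed by the sum of the number of terms and the number of rows, rather than their product.

**Lemma 3.4.** *Given an $s$-term frame vector $v$, all entries of $\Gamma_rv$ can be computed in time $O^*(s+2^r)$. The same is therefore true of $Gv$.*

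*Proof.* Let $C$ be the frame of $v$. Identify Pauli strings, up to phase, with the symplectic space $\mathbb F_2^{2n}$. Let $\mathcal L$ be the span of $CZ_1C^\dagger,\dots,CZ_nC^\dagger$, and let $\mathcal Z$ be the span of $Z_{r+1},\dots,Z_n$. Since $\mathcal L^\perp=\mathcal L$,
$$\dim(\mathcal L\cap\mathcal Z^\perp)=2n-\dim(\mathcal L+\mathcal Z)=r+\dim(\mathcal L\cap\mathcal Z).$$
The elements of $\mathcal Z^\perp$ have the form $Q\otimes Z^z$, with $Q$ acting on the first $r$ qubits. By linear algebra we can therefore find $r$ elements $Q_i\otimes Z^{z_i}$ of $\mathcal L$ such that $Q_1,\dots,Q_r$ are independent. These $Q_i$ commute. Let $D$ be an $r$-qubit Clifford circuit with $DZ_iD^\dagger=\pm Q_i$.

Each $C|x\rangle$ is an eigenvector of every $Q_i\otimes Z^{z_i}$, and $\Gamma_r(Q_i\otimes Z^{z_i})=Q_i\Gamma_r$. Hence $\Gamma_rC|x\rangle$ lies in a joint eigenspace of the $Q_i$, which is one-dimensional. That is,
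$$\Gamma_rC|x\rangle=\beta_x\,D|\pi(x)\rangle.$$
The string $\pi(x)$ is read from the eigenvalues, and $\beta_x$ is an amplitude of the Clifford circuit $(D^\dagger\otimes I)C$. Both take polynomial time. Accumulate $\sum_xv_x\beta_x|\pi(x)\rangle$ in an array of length $2^r$, and then apply $D$ to the array one gate at a time. ∎

### 3.2 Many Terms in One Frame

We give this construction for a general gate, as Section 4 needs it. Fix a $q$-qubit unitary $W$ and a Clifford decomposition $W=\sum_ac_aK_a$ with $\xi=(\sum_a|c_a|)^2>1$. Let $\lambda=\xi-1$. Draw $a$ with probability $|c_a|/\sqrt\xi$, and set
$$A=\sqrt\xi\,\frac{c_a}{|c_a|}K_a,\qquad B=\frac{\xi W-A}\lambda.$$
The usual estimate of $W$ is $A$, which satisfies $\mathbb EA=W$ and $A^\dagger A=\xi I$. The operator $B$ is a second estimate, built from the same draw. Expanding the products gives
$$\mathbb EB=W,\qquad\mathbb E\,A^\dagger B=\frac{\xi-\xi}\lambda I=0,\qquad\mathbb E\,B^\dagger B=\frac{\xi^2-2\xi+\xi}{\lambda^2}I=\frac\xi\lambda I.\tag{4}$$
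Let $\kappa\le4^q$ be the largest number of terms in the Pauli expansion of $BA^{-1}$, over all $a$.

Consider a circuit $U=C_tW_t\cdots C_1W_1C_0$, where each $C_j$ is Clifford and each $W_j$ is a copy of $W$. Draw independent pairs $(A_j,B_j)$ for $j\in[t]$. For $S\subseteq[t]$, define
$$\phi_S=C_tF_t^S\cdots C_1F_1^SC_0|0^n\rangle,\qquad F_j^S=\begin{cases}B_j,&j\in S,\\A_j,&j\notin S.\end{cases}$$
All sets $S$ use the same draws.

**Proposition 3.5.** *For $0\le w\le t$, the vector $\Phi=\binom tw^{-1}\sum_{|S|=w}\phi_S$ satisfies*
$$\mathbb E\,\Phi=\psi\qquad\text{and}\qquad\mathbb E\,\|\Phi\|^2=\Xi:=\frac{\xi^t\lambda^{-w}}{\binom tw}.$$
*It is a frame vector with $s=\kappa^w\binom tw$ terms, computable in time $O^*(s)$.*

*Proof.* By independence, $\mathbb E\phi_S=\psi$ for every $S$. To compute $\mathbb E\langle\phi_S,\phi_{S'}\rangle$, average over the draws in the order $j=t,t-1,\dots,1$. By (4), each $\mathbb E[(F_j^S)^\dagger F_j^{S'}]$ is a multiple of the identity. The multiple is $\xi$, $0$ or $\xi/\lambda$, according as $j$ lies in neither, one or both of the sets. Thus the expectation is $\xi^t\lambda^{-|S|}$ if $S=S'$, and zero otherwise. This gives the second moment.

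Next, write $B_j=(B_jA_j^{-1})A_j$ and expand the first factor in Paulis. Each $\phi_S$ then has at most $\kappa^w$ terms in the frame $C_tK_{a_t}\cdots C_1K_{a_1}C_0$, which does not depend on $S$. ∎

Note that $\Xi\ge\|\mathbb E\Phi\|^2=1$. For $W=T$, let $\tau=\tan(\pi/8)$, let $\sigma$ be a uniform sign, and take
$$A=T(I+i\sigma\tau Z),\qquad B=T(I-i\sigma Z/\tau)=-\frac{i\sigma}\tau ZA.$$
Up to a phase and the factor $1/\cos(\pi/8)$, the operator $A$ is either $I$ or the phase gate $T^2$. So this is an instance of the construction, with
$$\xi=1+\tau^2=2^\gamma,\qquad\lambda=\tau^2=3-2\sqrt2,\qquad\kappa=1.\tag{5}$$

### 3.3 Spreading the Error

For the rest of Section 3, let $W=T$, so that $\Phi=\Phi(\sigma)$ is a function of $\sigma\in\{\pm1\}^t$. Let $R$ be the least power of two with $R\ge\binom tw$. We may assume $t\ge1$ and, by adding idle qubits, $n\ge t$.

For a prefix $a\in\{\pm1\}^j$, let $\Phi(a)$ be the mean of $\Phi(\sigma)$ over all extensions $\sigma$ of $a$. The empty prefix gives $\psi$. Let $U_{>j}=C_tT_t\cdots C_{j+1}T_{j+1}$. Then
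$$U_{>j}^\dagger\Phi(a)=\binom tw^{-1}\sum_{|S|=w}C_jF_j^S\cdots C_1F_1^SC_0|0^n\rangle,$$
which is an $R$-term frame vector computable in time $O^*(R)$. For a prefix $a$ of length $j-1$, define
$$y(a)=\tfrac12U_{>j}^\dagger\big(\Phi(a,+1)-\Phi(a,-1)\big),\qquad\text{so that}\qquad\Phi(a,\pm1)=\Phi(a)\pm U_{>j}\,y(a).\tag{6}$$
This is a difference of two frame vectors, so Lemma 3.4 sketches it with $R$ rows in time $O^*(R)$. For uniform $\sigma$, the increments in (6) are martingale differences, and hence
$$\sum_{j=1}^t\mathbb E\,\|y(\sigma_1,\dots,\sigma_{j-1})\|^2=\Xi-1.\tag{7}$$

We grow many prefixes together, choosing their next signs by the following form of the self-balancing walk [ALS21, DM21]. Its proof is in Appendix A.

**Lemma 3.6.** *Given $z_1,\dots,z_M\in\mathbb C^R$ of norm at most $\rho$, one can draw in time $O(MR)$ signs $s_1,\dots,s_M$, each of mean zero, such that for all $g\in\mathbb C^R$ and $c\in\mathbb C^M$,*
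$$\mathbb E\Big|\sum_ks_k\big(\langle g,z_k\rangle+c_k\big)\Big|^2\le\big(16\ln(2M)+4\big)\big(\rho^2\|g\|^2+\|c\|^2\big).$$

**Algorithm 1 (an estimate of $\psi$ with spread error).** Maintain a list of entries $(\omega_k,a_k)$, each a weight and a prefix. Start with $R$ entries of weight $1/R$ and empty prefix. For $j=1,\dots,t$:

1. Draw a fresh stabilizer sketch $G_j$ with $R$ rows. Compute $z_k=\omega_kG_j\,y(a_k)$ for every $k$, and $V_j=\sum_k\|z_k\|^2$.
2. Split each entry with $z_k\ne0$ into $\lceil R\|z_k\|^2/V_j\rceil$ copies, dividing $\omega_k$ and $z_k$ equally among them. Now every entry has $\|z_k\|^2\le V_j/R$.
3. Draw signs $s_k$ by Lemma 3.6 with $\rho^2=V_j/R$, and append $s_k$ to $a_k$.

Output the list, which represents $\hat\psi=\sum_k\omega_k\Phi(a_k)$.

Step 2 adds at most $R$ entries per round, so the list never has more than $(t+1)R$ entries. The running time is thus $O^*(R^2)$. Set
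$$\Lambda=16\ln\big(2(t+1)R\big)+4=O(t),\qquad\alpha=\Lambda\,\Xi/R.$$

**Proposition 3.7.** *The error $\eta=\hat\psi-\psi$ has mean zero, and for every fixed vector $u$,*
$$\mathbb E\,\|\eta\|^2\le\alpha,\qquad\mathbb E\,|\langle u,\eta\rangle|^2\le\frac{3\alpha}R\|u\|^2.$$

*Proof.* Splitting preserves every sum of the form $\sum_k\omega_kf(a_k)$, and each new sign is conditionally uniform. By induction on $j$, for every fixed function $f$, the expectation of this sum after round $j$ is the mean of $f$ over $\{\pm1\}^j$.

Let $Y_j=\sum_k\omega_k^2\|y(a_k)\|^2$, evaluated at the start of round $j$. All weights are at most $1/R$, so (7) gives
$$\sum_j\mathbb E\,Y_j\le\Xi/R.\tag{8}$$
We will also use that splitting cannot increase a sum $\sum_k\omega_k^2f(a_k)$ with $f\ge0$.

By (6), we have $\eta=\sum_j\eta_j$, where
$$\eta_j=U_{>j}\sum_ks_k\,\omega_k\,y(a_k)$$
and the sum is over the list after step 2 of round $j$. Conditioned on the earlier rounds and on $G_j$, the vector $\eta_j$ has mean zero. Hence $\mathbb E\eta=0$, and both second moments in the statement are sums of the corresponding moments of the $\eta_j$.

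For the first bound, apply Lemma 3.6 with $g=0$ and $c_k=\omega_k\langle x|y(a_k)\rangle$, and sum over all basis vectors $x$. This gives $\mathbb E\|\eta_j\|^2\le\Lambda\,\mathbb EY_j$. Now use (8).

For the second bound, assume $\|u\|=1$ and let $u'=U_{>j}^\dagger u$, which is a fixed unit vector. Inserting $G_j^\dagger G_j$, we write
$$\omega_k\langle u',y(a_k)\rangle=\langle G_ju',z_k\rangle+c_k,\qquad c_k=\omega_k\big\langle u',(I-G_j^\dagger G_j)\,y(a_k)\big\rangle.$$
Applying Lemma 3.6 conditionally on the earlier rounds and on $G_j$ yields
$$\mathbb E\,|\langle u,\eta_j\rangle|^2\le\Lambda\,\mathbb E\Big[\frac{V_j}R\|G_ju'\|^2+\sum_k|c_k|^2\Big].$$
The last sum can only increase if we evaluate it on the list before splitting, and that list is independent of $G_j$. By (2), its expectation is at most $\mathbb EY_j/R$. By (3), we have $\mathbb E[V_j\|G_ju'\|^2]\le2\,\mathbb EY_j$. Therefore $\mathbb E|\langle u,\eta_j\rangle|^2\le3\Lambda\,\mathbb EY_j/R$, and (8) completes the proof. ∎

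### 3.4 Proof of Theorem 3.1

Run Algorithm 1 twice independently to get $\hat\psi=\psi+\eta$ and $\hat\psi'=\psi+\eta'$. Draw one more sketch $G$ with $R$ rows, and compute the estimator $X$ of (1).

*Time.* Each of $\hat\psi,\hat\psi'$ is a sum of at most $(t+1)R$ frame vectors with $R$ terms each. The projector $\Pi$ can be implemented as follows: copy the measured qubits to fresh ancillas by CNOT gates, flip the ancillas according to the desired outcome, and apply $\langle0|$ to each ancilla. So Lemma 3.4 applies to $G\Pi v$ as well as to $Gv$, and $X$ takes time $O^*(R^2)$.

*Variance.* We have
$$X-\langle\psi,\Pi\psi\rangle=\langle\hat\psi,(G^\dagger G-I)\Pi\hat\psi'\rangle+\langle\eta,\Pi\psi\rangle+\langle\Pi\psi,\eta'\rangle+\langle\Pi\eta,\eta'\rangle.$$
Since $G^\dagger G-I$, $\eta$ and $\eta'$ are independent and have mean zero, the four terms have mean zero and are uncorrelated. By (2) and Proposition 3.7, their second moments are at most
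$$\frac{(1+\alpha)^2}R,\qquad\frac{3\alpha}R,\qquad\frac{3\alpha}R,\qquad\frac{3\alpha^2}R,$$
where for the last term we condition on $\eta$. Hence $X$ is unbiased, and
$$\mathrm{Var}(X)\le\frac{4(1+\alpha)^2}R=O^*\Big(1+\frac{\Xi^2}{R^3}\Big).$$
By Chebyshev's inequality, averaging independent copies of $X$ solves the problem in time
$$O^*\big(\epsilon^{-2}(R^2+\Xi^2/R)\big).$$

*Parameters.* Take $w=\lfloor\delta t\rfloor$ with $\delta=0.013873$. By (5), $\log_2(1/\lambda)=2.543106\ldots$, and
$$0.10549<h(\delta)<0.10550,\qquad\gamma+\delta\log_2(1/\lambda)-h(\delta)<0.15824.$$
Thus $R^2=O^*(2^{0.211t})$ and $\Xi=O^*(2^{0.15824t})$, and so $\Xi^2/R=O^*(2^{0.21099t})$. ∎

## 4 Sampling Below the Extent

**Theorem 4.1.** *Let $W$ be a fixed gate that is not a scalar multiple of a Clifford unitary. There is a constant $\gamma_W<\log_2\xi(W)$ such that, for Clifford circuits with $t$ added copies of $W$, the sampling problem can be solved in time $O^*(\epsilon^{-2}2^{\gamma_Wt})$. One can take $\gamma_T=0.22831$.*

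Unitaries are extreme points of the operator-norm ball, so $\xi=\xi(W)>1$. Take an optimal decomposition of $W$, let $\lambda,\kappa$ be as in Section 3.2, and let $\nu$ be the width of $W$. Define
$$\gamma(\delta)=\frac{\log_2\xi+\delta\log_2(\kappa/\lambda)}{1+h(\delta)/\nu}.$$
Since $h(\delta)/\delta\to\infty$ as $\delta\to0$, we can fix $\delta>0$ with $0<\gamma(\delta)<\log_2\xi$. For $T$, we have $\kappa=\nu=1$, and $\delta=0.00044$ gives $\gamma(\delta)<0.22957/1.00554<0.22831$.

**Lemma 4.2.** *For every such circuit and every $0<\zeta<1$, one can draw a description of a vector $\tilde\psi$ with $\mathbb E\|\tilde\psi-\psi\|^2\le\zeta^2$. Drawing it, and computing any one amplitude $\langle x|\tilde\psi\rangle$, each take time $O^*(\zeta^{-2}2^{\gamma(\delta)t})$.*

*Proof.* Write $U=U''U'$, where $U'$ contains the first $t_1=\lceil t/(1+h(\delta)/\nu)\rceil$ copies of $W$. The widths of the remaining copies sum to $r=\nu(t-t_1)\le h(\delta)t_1$. Add idle qubits so that $n\ge r$.

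Apply Proposition 3.5 to $U'$ with $w=\lfloor\delta t_1\rfloor$. Draw $M=\lceil\Xi/\zeta^2\rceil$ independent copies $\Phi_1,\dots,\Phi_M$, and let
$$\tilde\psi=\frac1M\sum_kU''\Phi_k.$$
Its mean squared error is $(\Xi-1)/M\le\zeta^2$.

Given $x$, use Lemma 2.1(b) to write $(U'')^\dagger|x\rangle=D(f\otimes|0^{n-r}\rangle)$. Then
$$\langle x|U''\Phi_k\rangle=\langle f,\;\Gamma_rD^\dagger\Phi_k\rangle.$$
By Lemma 3.4 and the bound $2^r=O^*\big(\binom{t_1}w\big)$, this takes time $O^*\big(\kappa^w\binom{t_1}w\big)$. The total over all $k$ is
$$O^*\big(\zeta^{-2}\xi^{t_1}(\kappa/\lambda)^w\big)=O^*\big(\zeta^{-2}2^{\gamma(\delta)t}\big).\qquad∎$$

*Proof of Theorem 4.1.* We use the gate-by-gate sampler of [BGL22] and include its analysis. Let $\psi_i$ be the state after $i$ gates, and draw $\tilde\psi_i$ by Lemma 4.2 with $\zeta=\epsilon/(6m)$. Set $p_i(x)=|\langle x|\psi_i\rangle|^2$ and $\tilde p_i(x)=|\langle x|\tilde\psi_i\rangle|^2$.

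Start from $x=0^n$. For $i=1,\dots,m$, keep the bits that gate $i$ does not touch, and resample the others with probabilities proportional to $\tilde p_i$ (uniformly, if these weights are all zero). This needs $O(m)$ amplitudes in total.

Fix the vectors $\tilde\psi_i$, and let $\mathcal K_i$ be the stochastic map of step $i$. The distributions $p_{i-1}$ and $p_i$ have the same marginal on the untouched bits, so $\mathcal K_ip_{i-1}=\mathcal K_ip_i$. Also $\mathcal K_i\tilde p_i=\tilde p_i$. With $e_i=\|\psi_i-\tilde\psi_i\|$, it follows that
$$\|\mathcal K_ip_{i-1}-p_i\|_1\le2\|p_i-\tilde p_i\|_1\le2e_i(2+e_i),$$
where the last step is Cauchy–Schwarz. The right side has expectation at most $6\zeta$. Stochastic maps do not increase $\ell_1$-distance, so the output distribution is within $6m\zeta=\epsilon$ of $p_m$. ∎

## 5 Estimation Below the State Vector

**Theorem 5.1.** *For $n$-qubit circuits made of Clifford gates and $t\ge1$ Pauli rotations by arbitrary angles, the estimation problem can be solved in time*
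$$O^*\big(\epsilon^{-2}\,2^{\,n-n^2/(8t+2n)}\big).$$

*Proof.* Adding an idle qubit changes the bound by at most a factor of two, so assume $n=2b$. The projector $\Pi$ is the mean of a random signed product $P$ of $Z$ operators on the measured qubits. Drawing $P$ contributes variance at most $1$. It therefore suffices to give an unbiased estimator of $\langle0^n|U^\dagger PU|0^n\rangle$ with polynomial variance.

The circuit $U^\dagger PU$ has $2t$ rotations. Cut it into $k=\lceil2t/b\rceil$ segments with at most $b$ rotations each. By Lemma 2.1(a),
$$U^\dagger PU=C_k(V_k\otimes I)C_{k-1}\cdots(V_1\otimes I)C_0,$$
where the $C_j$ are Clifford and the $V_j$ act on the first $b$ qubits. Let $\ell=\lfloor b/k\rfloor$. Draw independent stabilizer sketches $G_1,\dots,G_k$ of the last $b$ qubits, each with $2^{b-\ell}$ rows. As in [BCK+18], replace each identity by $G_j^\dagger G_j$:
$$X=\langle0^n|C_k(V_k\otimes G_k^\dagger G_k)C_{k-1}\cdots(V_1\otimes G_1^\dagger G_1)C_0|0^n\rangle.$$

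*Variance.* Let $X_j$ be this expression with only the first $j$ replacements made. Then $X_0$ is the desired amplitude and $X_k=X$. Moreover,
$$X_j-X_{j-1}=\big\langle u_j,\big(I\otimes(G_j^\dagger G_j-I)\big)v_j\big\rangle,$$
where $u_j$ is a fixed unit vector and $v_j$ depends only on $G_1,\dots,G_{j-1}$. These are martingale differences, so $X$ is unbiased. By (3), $\mathbb E\|v_j\|^2=2^{\ell(j-1)}$. Hence, by (2),
$$\mathrm{Var}(X)\le\sum_{j=1}^k\frac{2^{\ell(j-1)}}{2^{b-\ell}}\le k\,2^{\ell k-b}\le k.$$

*Time.* Compute in turn the vectors
$$f_1=(V_1\otimes G_1)C_0|0^n\rangle,\qquad f_j=(V_j\otimes G_j)\,C_{j-1}(I\otimes G_{j-1}^\dagger)f_{j-1},$$
each of length $2^{n-\ell}$. By Definition 3.2, $C_{j-1}(I\otimes G_{j-1}^\dagger)f_{j-1}$ is a frame vector with $2^{n-\ell}$ terms. Lemma 3.4 applies $I\otimes G_j$ to it in time $O^*(2^{n-\ell})$, and Lemma 2.1(a) then applies $V_j$ within the same bound. Finally, $X=\langle0^n|C_k(I\otimes G_k^\dagger)f_k$ is the case $r=0$ of Lemma 3.4.

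Since $k\le4t/n+1$, we have $\ell\ge n^2/(8t+2n)-1$. Averaging $O(k/\epsilon^2)$ independent copies, each with a fresh $P$, proves the theorem. ∎

Up to a phase, every two-qubit gate is a product of four one-qubit gates and three Pauli rotations [KC01], and hence of $15$ Pauli rotations. For circuits with $m$ arbitrary two-qubit gates, Theorem 5.1 thus gives time $O^*(\epsilon^{-2}2^{n-n^2/(120m+2n)})$.

## A Proof of Lemma 3.6

Let $b_k=(z_k/\rho,\,e_k)/\sqrt2\in\mathbb C^{R+M}$, where $e_k$ is the $k$-th standard basis vector, and $z_k/\rho$ means $0$ if $\rho=0$. Then $\|b_k\|\le1$. View this space as a real one, with inner product $u\cdot v=\mathrm{Re}\langle u,v\rangle$.

Let $\mu=4\ln(2M)$ and $v_0=0$. For $k=1,\dots,M$, set $\theta_k=-(b_k\cdot v_{k-1})/\mu$. If $|\theta_k|\le1$, draw a sign $s_k$ with mean $\theta_k$. Otherwise, record a failure and set $s_k=\theta_k$. In both cases, let $v_k=v_{k-1}+s_kb_k$. Each step takes time $O(R)$.

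We claim that for all $u$ and $k$,
$$\mathbb E\,e^{u\cdot v_k}\le e^{\mu\|u\|^2/2}.\tag{9}$$
This is clear for $k=0$. For $k\ge1$, let $u'=u-(u\cdot b_k)b_k/\mu$, so that
$$u\cdot v_k=u'\cdot v_{k-1}+(s_k-\theta_k)(u\cdot b_k).$$
By Hoeffding's lemma and induction,
$$\mathbb E\,e^{u\cdot v_k}\le\exp\Big(\tfrac12\mu\|u'\|^2+\tfrac12(u\cdot b_k)^2\Big).$$
Since $\mu\|u'\|^2=\mu\|u\|^2-(2-\|b_k\|^2/\mu)(u\cdot b_k)^2$ and $\mu\ge1$, the claim follows.

By (9), $\mathbb E(u\cdot v_M)^2\le\mu\|u\|^2$. By (9) and the Chernoff bound, some step fails with probability at most $2Me^{-\mu/2}=1/(2M)$. If this happens, discard all the $s_k$ and use independent uniform signs, for which the second moment of $u\cdot\sum_ks_kb_k$ is at most $M\|u\|^2$. Finally, multiply all signs by one independent uniform sign, so that each has mean zero. The resulting sum $v=\sum_ks_kb_k$ satisfies
$$\mathbb E(u\cdot v)^2\le(\mu+1)\|u\|^2.$$
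Applying this to $u$ and to $iu$ gives $\mathbb E|\langle u,v\rangle|^2\le2(\mu+1)\|u\|^2$. The lemma is the case $u=\sqrt2\,(\rho g,\bar c)$. ∎

## B Proof of Lemma 2.1

Move all Clifford gates to the end of the circuit, conjugating the other gates along the way. This gives $U=C''\tilde U$, where $C''$ is Clifford and each gate of $\tilde U$ is a polynomial in a constant number of Paulis from a list $P_1,\dots,P_r$. Such a gate is a linear combination of $O(1)$ Paulis, so it can be applied to an $s$-entry vector in time $O^*(s)$.

(a) Suppose that, after conjugation by a Clifford circuit, $P_1,\dots,P_{i-1}$ act only on the first $i-1$ qubits. If the restriction of $P_i$ to qubits $i,\dots,n$ is not the identity, map it to $\pm Z_i$ by a Clifford circuit on those qubits. This leaves the earlier Paulis unchanged. After $r$ steps we have a Clifford circuit $C$ with $C\tilde UC^\dagger=V\otimes I$. Take $C'=C''C^\dagger$.

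(b) Let $\mathcal X\subseteq\mathbb F_2^n$ be the span of the bit-flip patterns of $P_1,\dots,P_r$. As the gates of $\tilde U$ are applied to $|x\rangle$, the vector stays supported on $x+\mathcal X$, which has at most $2^r$ elements. So $\tilde U|x\rangle$ can be computed in time $O^*(2^r)$. A circuit $E$ of NOT and CNOT gates maps $x+\mathcal X$ into $\{0,1\}^r\times\{0^{n-r}\}$. Then $E\tilde U|x\rangle=f\otimes|0^{n-r}\rangle$, and we take $D=C''E^\dagger$. ∎
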